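\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{url}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\TT{\mathcal T}
\def\FF{\mathcal F}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Hyperbolic Pencils and Bogomolov-Gieseker Inequalities]{Hyperbolic Pencils and Sharp Bogomolov-Gieseker Inequalities for Threefolds}
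\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every smooth projective threefold, we show that large volume stability conditions deform in the full numerical Grothendieck group for as long as all real parts of the central charge remain hyperbolic. If movable divisors are nef, for example on any Fano threefold, this gives a complete list of the strict linear bounds on the third Chern character of tilt semistable objects at large volume.
\end{abstract}

\maketitle

\section{Introduction}

Stability conditions on triangulated categories were defined by Bridgeland in \cite{Bri07}. Bayer, Macr\`i and Toda reduced their construction on a threefold $X$ to a conjectural upper bound for the third Chern character of tilt semistable objects in \cite{BMT14}. Schmidt showed in \cite{Sch17} that a line bundle on the blow up of $\P^3$ in a point violates this bound, and a version with a correction term was proposed in \cite{BMSZ17}.

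Li has since constructed stability conditions on all smooth projective varieties in \cite{Li26}, see also \cite{LLL+26}. They were compared with tilt stability in \cite{CF26}, and the full support property was obtained in \cite{Che26}. Li, Liu, Perry and Zhao proved the corrected conjecture in \cite{LLPZ26}. A large volume version is also contained in \cite{Ope26}, where the central charges $-\int e^{-B-i\omega}\ch$ are realized at large volume if $K_X$ is trivial.

In all of these results the leading terms are governed by a single ample class. If the Picard rank is larger than one, such central charges have positive codimension, and openness only gives an unspecified neighborhood of them. This leaves the question of what the correct inequalities are. Which linear combinations of $\ch_0$, $\ch_1$ and $\ch_2$ bound $\ch_3$ at large volume, and which central charges occur there?

Our answer is in terms of the following notion. We call a real linear form in the Chern character \textit{hyperbolic} if it is a non zero multiple of
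\[
\ch_3^G-\frac{A^2}{2}\cdot\ch_1^G+e\ch_0 \quad\text{or}\quad A\cdot\ch_2^G-\frac{A^3}{6}\ch_0,
\]
where $G$ and $A$ are real divisor classes, $A$ is ample and $3|e|<A^3$. Consider the central charges $Z$ for which every member of the pencil spanned by $\Re Z$ and $\Im Z$ is hyperbolic. The classes $G$ and $A$ may vary along the pencil. These central charges form an open set, and we write $\Omega_0$ for the connected component containing $-\int e^{-B-i\omega}\ch$.

Theorem \ref{thm:main} says that on any threefold every $Z\in\Omega_0$ is the central charge of a stability condition with full support, after rescaling to sufficiently large volume. Theorem \ref{thm:ineq} deduces a Bogomolov-Gieseker inequality whenever $\Im Z$ is the numerator of a tilt slope. Theorem \ref{thm:sharp} proves that there are no other strict inequalities if every movable divisor on $X$ is nef. This includes all Fano threefolds, and we work out Schmidt's threefold in the last section. We do not settle the converse in the presence of movable divisors that are not nef, and we make no claim at small volume.

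The criterion is modeled on the Hermite-Kakeya-Obreschkoff theorem, by which two real polynomials interlace if and only if all members of their pencil have distinct real roots. The idea of describing stability conditions by such pencils is due to Li in \cite{Li25}. For a single polarization on a threefold satisfying the original conjecture, the resulting domain appears in \cite{BMS16} and \cite{Li25}. Related domains for tori were studied by Haiden in \cite{Hai20}. We start from the construction in \cite{Li26}, applied to a product of projective spaces as in \cite{Che26}. The new ingredient is an a priori bound for the constant in the support property. It comes from a convexity property of the maximal phase of an object under twisting by an ample class.

\section{Preliminaries}

Let $X$ be a smooth projective threefold over $\C$, and let $V=\bigoplus_{j=0}^3N^j$ be its ring of real cycles modulo numerical equivalence. We fix a Euclidean norm on $V$ for which the summands are orthogonal. By the Hodge index theorem, multiplication by a real ample class is an isomorphism $N^1\to N^2$. In particular, $N^1$ generates $V$. For $v=(v_0,\dots,v_3)\in V$ and $B\in N^1$ we write $v^B=e^{-B}v$. For a positive integer $m$, let $\delta_m$ be the ring automorphism of $V$ that multiplies $N^j$ by $m^{-j}$. For $z=B+i\omega$ with $\omega$ ample we set
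\[
Z_z(v)=-\int_Xe^{-z}v=-v_3^B+\frac{\omega^2}{2}v_1^B+i\left(\omega v_2^B-\frac{\omega^3}{6}v_0\right).
\]
Then $Z_z\circ\delta_m=m^{-3}Z_{mz}$, so composing with $\delta_m$ is the passage to large volume.

Fix an ample divisor $H$. For $\alpha>0$ and $B\in N^1$ put
\[
q_{\alpha,B}(v)=Hv_2^B-\frac{\alpha^2}{2}H^3v_0,\qquad \nu_{\alpha,B}(E)=\frac{q_{\alpha,B}(\ch E)}{H^2\ch_1^B(E)},
\]
with $\nu_{\alpha,B}=+\infty$ if the denominator vanishes. Let $\Coh^B(X)$ be the category of complexes $E$ with cohomology in degrees $-1$ and $0$, such that $H^2\ch_1^B>0$ on all non zero torsion free quotients of $\HH^0(E)$, and such that $\HH^{-1}(E)$ is torsion free with $H^2\ch_1^B\le0$ on all subsheaves. An object of $\Coh^B(X)$ is $\nu_{\alpha,B}$-\textit{semistable} if no non zero subobject has larger slope.

\begin{thm}[\cite{BMT14,BMS16}]\label{thm:tilt}
Harder-Narasimhan filtrations exist in tilt stability, semistable objects of finite slope have Jordan-H\"older filtrations, and walls are locally finite. Moreover, the following hold.
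\begin{enumerate}
\item Semistable objects satisfy $(H^2\ch_1^B)^2\ge2(H^3\ch_0)(H\ch_2^B)$.
\item If $E$ has finite slope and is semistable for all $\alpha\gg0$, then $E$ is a torsion sheaf, or a slope semistable torsion free sheaf, or $\HH^{-1}(E)$ is slope semistable and $\dim\HH^0(E)\le1$.
\item If $L$ is a divisor with $H^2(L-B)\ne0$, then one of $\OO(L)$ and $\OO(L)[1]$ is stable for $\alpha\gg0$.
\end{enumerate}
\end{thm}

Bridgeland stability conditions $\sigma=(Z,\PP)$ are always assumed to have the support property. Given a class map $v$ to a lattice in a normed vector space, we call $C$ a \textit{support constant} if $\|v(E)\|\le C|Z(v(E))|$ for all semistable $E$. The distance between slicings is denoted by $d$.

\begin{thm}[\cite{Bri07,Bri08,Bay19}]\label{thm:deform}
The map $\sigma\mapsto Z$ is a local homeomorphism, and stability of a fixed object is an open condition. There is an absolute constant $\varepsilon_0>0$ with the following property. If $\sigma$ has support constant $C$ and $\varepsilon\le\varepsilon_0$, then the ball $\|W-Z\|\le\varepsilon/C$ lifts to a continuous family through $\sigma$ whose members have support constant $2C$ and distance at most $\varepsilon$ from $\sigma$.
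\end{thm}

\begin{thm}[{\cite[Corollary 2.2.2]{Pol07}, \cite[Proposition 3.4]{Li26}}]\label{thm:induce}
Let $f:Y'\to Y$ be a finite morphism of smooth projective varieties.
\begin{enumerate}
\item If $(Z,\PP)$ on $Y$ satisfies $f_*\OO\otimes\PP(\phi)\subset\PP(\ge\phi)$ for all $\phi$, then $Z\circ f_*$ and the categories $\{F:f_*F\in\PP(\phi)\}$ form a stability condition on $Y'$.
\item If $f$ is surjective and $(Z,\PP)$ on $Y'$ satisfies $f^*f_*\PP(\phi)\subset\PP(\le\phi)$ for all $\phi$, then $Z\circ f^*$ and the categories $\{F:f^*F\in\PP(\phi)\}$ form a stability condition on $Y$.
\end{enumerate}
\end{thm}

Let $T$ be an elliptic curve and let $h_l$ be a fiber of the $l$-th projection $T^n\to T$. On $T^n$ we use the class map $u$ given by the K\"unneth component of $\ch$ in $H^{\mathrm{even}}(T)^{\otimes n}=(\Z^2)^{\otimes n}$. For a tuple $\zeta=(\zeta_1,\dots,\zeta_n)$ of points in the upper half plane, put $Z^T_\zeta(u)=-\int e^{-\sum\zeta_lh_l}u$.

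\begin{thm}[{\cite{Liu21,FLZ22,LMP+25}, see \cite[Lemma 2.3, Section 5]{Li26}}]\label{thm:elliptic}
There is a stability condition on $T^n$ with central charge $Z^T_{(i,\dots,i)}$ for which skyscraper sheaves have phase one. Every stability condition on $T^n$ has the following properties.
\begin{enumerate}
\item Skyscraper sheaves are stable of the same phase. This phase and the central charge determine the stability condition.
\item We have $\PP(\phi)\otimes\OO(-h_l)\subset\PP(\le\phi)$ and $\PP(\phi)\otimes\OO(h_l)\subset\PP(\ge\phi)$.
\end{enumerate}
\end{thm}

\section{Hyperbolic Forms}

\begin{lem}\label{lem:hyp}
The map $(\lambda,z)\mapsto\Im(\lambda Z_z)$, defined for $\lambda\in\C^*$ and $\Im z$ ample, is an open embedding into the dual of $V$. Its image consists of the non zero multiples of the forms
\begin{equation}\label{eq:forms}
v_3^G-\frac{A^2}{2}v_1^G+ev_0\quad\text{and}\quad Av_2^G-\frac{A^3}{6}v_0,
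\end{equation}
where $G\in N^1$, the class $A$ is ample and $3|e|<A^3$.
\end{lem}

\begin{proof}
Real $\lambda$ give the forms of the second kind. Otherwise $\Im(\lambda Z_z)$ is a multiple of $-\Re Z_z+c\Im Z_z$ for some $c\in\R$. Evaluating on the classes $e^{B+x\omega}$ shows that this is the first form in \eqref{eq:forms} with
\[
G=B-c\omega,\qquad A=\sqrt{1+c^2}\,\omega,\qquad 3e=\frac{c}{\sqrt{1+c^2}}A^3.
\]
This is a bijection between the triples $(c,B,\omega)$ and $(G,A,e)$. The form determines $G$, $e$ and $A^2$. It also determines $A$, because $A^2-A'^2=(A+A')(A-A')$. Similarly, $\lambda\Im Z_z$ with $\lambda$ real determines $\lambda\omega$, then $B$, and then $\lambda\omega^3$. Thus the map is continuous and injective. Source and target have the same dimension, so it is open by invariance of domain.
\end{proof}

\begin{defn}
The forms in Lemma \ref{lem:hyp} are called \textit{hyperbolic}. Let $\Omega$ be the open set of linear maps $Z:V\to\C$ such that $\Im(\lambda Z)$ is hyperbolic for all $\lambda\in\C^*$. Let $\Omega_0$ be the connected component of $\Omega$ containing all $Z_z$.
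\end{defn}

Both sets are invariant under $\mathrm{GL}_2^+(\R)$. No $Z\in\Omega$ vanishes on $N^3$. Otherwise all $\Im(\lambda Z)$ would be of the second kind, and the coefficient of $v_2$ would move continuously from an ample class to its negative while staying ample or antiample.

\section{Standard Stability Conditions}

Fix very ample divisors $N_1,\dots,N_k$ spanning $N^1$, with $N_1$ a multiple of $H$, and let $N=\sum N_j$. They define an embedding $\iota:X\to P=\prod\P^{n_j}$. Put $\tau=\td(X)\cdot\iota^*\td(P)^{-1}$. In this section and the next we use the class map
\[
v(E)=\delta_m(\tau\cdot\ch(E)).
\]
Let $\KK$ be a compact convex set of classes $z$ whose imaginary parts lie in the interior of the cone spanned by the $N_j$. Constants may depend on these choices, but never on $m$.

\begin{prop}\label{prop:standard}
There are $c,C>0$ such that for all $m\gg0$ there is a continuous family of stability conditions $\sigma_z=(Z_z,\PP_z)$ on $X$, indexed by $z\in\KK$, with the following properties.
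\begin{enumerate}
\item They have support constant $C$, and $d(\sigma_z,\sigma_{z'})\le C\|z-z'\|$.
\item Skyscraper sheaves are stable of phase one.
\item Tensoring by $\OO(\pm N_1)$ changes phases by less than $1/2$.
\item If $v$ is the class of a semistable object and $w_j=Z_z(N_jv)/Z_z(v)$, then $\Im w_j\ge c|w_j|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin on $T^n$, where $n=\sum n_j$. For $\zeta_l=b_l+ia_l$, give the $l$-th factor $\Z^2$ the norm $\sqrt{a_l^2r^2+(d-b_lr)^2}$, where $r$ and $d$ are rank and degree. Let $\|\cdot\|_\zeta$ be the tensor product norm. By Theorem \ref{thm:elliptic} (1), stability conditions are invariant under translations and numerically trivial line bundles. So both parts of Theorem \ref{thm:induce} apply to multiplication by an integer $p$ on one factor. Up to rescaling the central charge, they replace $\zeta_l$ by $p^{\pm2}\zeta_l$. Tensoring by $\OO(\pm h_l)$ replaces $\zeta_l$ by $\zeta_l\pm1$. These operations preserve the support constant with respect to $\|\cdot\|_\zeta$, and the orbit of $(i,\dots,i)$ is dense. Theorem \ref{thm:deform} gives families over balls of a fixed hyperbolic radius around the points of this orbit. They glue by Theorem \ref{thm:elliptic} (1) to a continuous family $\sigma_\zeta^T$ with a uniform support constant. Tensoring by $\OO(h_l)$ still acts by $\zeta_l\mapsto\zeta_l+1$.

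Let $F$ be semistable of phase $\phi$ and class $u$ for an arbitrary stability condition $(Z,\PP)$ on $T^n$. The object $F\otimes\OO_{h_l}$ is the cone of both $F(-h_l)\to F$ and $F\to F(h_l)$. Hence it lies in $\PP([\phi,\phi+1])$, and $\Im(Z(h_lu)/Z(u))\ge0$. Applying Fourier-Mukai transforms in the $l$-th factor, we see that the same inequality holds for all conjugates of the operator $h_l$ under $\mathrm{SL}_2(\Z)$. Up to positive factors these include $(r,d)\mapsto(xr-d)(1,x)$ for all rational $x$. For $\sigma_\zeta^T$ and $w=Z^T_\zeta(h_lu)/Z^T_\zeta(u)$ this reads
\[
\Im\big((\zeta_l-x)+(\zeta_l-x)^2w\big)\ge0.
\]
The discriminant of this quadratic polynomial in $x$ gives a form of Liu's inequality \cite{Liu21}, namely
\begin{equation}\label{eq:disc}
\Im w\ge a_l|w|^2.
\end{equation}

Choose continuous functions $z_j$ of $z$, with values in the upper half plane, such that $z=\sum z_jN_j$. Set $\zeta_l=2mz_j$ for all $l$ in the $j$-th block of $n_j$ factors. Let $f:T^n\to P$ be the quotient by the group $\prod(\Z/2)^{n_j}\rtimes S_{n_j}$. The stability condition $\sigma_\zeta^T$ is invariant under this group. As in \cite[Sections 4 and 6]{Li26}, we factor $f$ into base changes $g$ of the maps $T\to\P^1$ and $(\P^1)^{n_j}\to\P^{n_j}$. For each of them $g^*g_*F$ is filtered by translates of $F$ under the group, tensored with inverses of effective line bundles coming from the curve factors, see \cite[Corollary 4.2]{Li26}. By Theorem \ref{thm:elliptic} (2) and Theorem \ref{thm:induce} (2), the stability condition descends step by step to $P$.

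Tensoring by a fixed line bundle on $P$ moves $\zeta$ by hyperbolic distance $O(1/m)$, so it changes phases by $O(1/m)$. The sheaf $\iota_*\OO_X$ is a direct summand of a bounded complex $\cdots\to F_2\to F_1\to\OO_P$ of sums of line bundles. Therefore, Theorem \ref{thm:induce} (1) applies to $\iota$ for $m\gg0$. This defines $\PP_z$ and proves (3).

The $j$-th hyperplane class pulls back to twice the sum of the $h_l$ in the $j$-th block. By Riemann-Roch,
\[
Z^T_\zeta(u(f^*\iota_*E))=m^3\deg(f)\,Z_z(v(E)).
\]
The map $f^*\iota_*$ is injective on $V$, because the $N_j$ generate $V$. Hence $\|u(f^*\iota_*E)\|_\zeta$ is uniformly comparable to $m^3\|v(E)\|$. This gives the support constant, and the bound on the distance follows from Theorem \ref{thm:deform}. Part (4) follows by summing \eqref{eq:disc} over a block and using the Cauchy-Schwarz inequality. Finally, $f^*\iota_*\OO_x$ is a sheaf of finite length. So it is semistable of phase one, and its subobjects and quotients of phase one are again sheaves of finite length. This proves (2).
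\end{proof}

The next lemma says that twisting by $N$ increases the phase of a semistable object at a definite speed, unless its class is close to a multiple of a point.

\begin{lem}\label{lem:speed}
There is $C>0$ such that for $m\gg0$ the class $v$ of any non zero $E\in\PP_z(\phi)$ satisfies
\[
\|(v_0,v_1,v_2)\|^2\le C\,\|v\|\,\Im\big(e^{-i\pi\phi}Z_z(Nv)\big).
\]
\end{lem}

\begin{proof}
We use Proposition \ref{prop:standard} on a compact neighborhood of $\KK$. Rescale $v$ such that $|Z_z(v)|=1$, so that $\|v\|$ is bounded from above and below. Let $\kappa=\Im(e^{-i\pi\phi}Z_z(Nv))=\sum\Im w_j$. By part (4) we have $\kappa\ge0$ and $Z_z(N_jv)=O(\sqrt\kappa)$ for all $j$.

Let $z'=z+\eta N$ with $\eta\in\C$ small. Let $y_1,y_2,\dots$ be the rescaled classes of the Harder-Narasimhan factors of $E$ for $\sigma_{z'}$. Their phases are $\phi_l=\phi+O(|\eta|)$, and therefore $\sum|Z_{z'}(y_l)|$ is bounded. The numbers $x_l=Z_{z'}(Ny_l)/Z_{z'}(y_l)$ satisfy $\Im x_l\ge c|x_l|^2/k$. It follows that
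\[
\Im\big(e^{i\pi(\phi_l-\phi)}x_l\big)\ge\frac{c}{2k}|x_l|^2-\pi|\phi_l-\phi|\,|x_l|\ge-O(|\eta|^2).
\]
Multiplying by $|Z_{z'}(y_l)|$ and summing gives $\Im(e^{-i\pi\phi}Z_{z'}(Nv))\ge-O(|\eta|^2)$. On the other hand,
\[
Z_{z'}(Nv)=Z_z(Nv)-\eta Z_z(N^2v)+O(|\eta|^2).
\]
A suitable choice of the argument of $\eta$ yields $|\eta|\,|Z_z(N^2v)|\le\kappa+O(|\eta|^2)$. Since $\kappa$ is bounded, we get $Z_z(N^2v)=O(\sqrt\kappa)$.

Now $\Im Z_z(N^2v)=N^2\omega v_0$ shows $v_0=O(\sqrt\kappa)$. Next we use $Z_z(N_jv)=-N_j(v_2-zv_1+z^2v_0/2)$. The imaginary parts show $\omega v_1=O(\sqrt\kappa)$, and hence $v_1=O(\sqrt\kappa)$. The real parts then show $v_2=O(\sqrt\kappa)$.
\end{proof}

\section{Deformation}

We need a variant of \cite[Lemma 6.4]{Bri07} in which only the imaginary parts agree.

\begin{lem}\label{lem:compare}
Let $(Z,\PP)$ and $(W,\QQ)$ be stability conditions such that $\Im W$ is a positive multiple of $\Im Z$. Assume $\PP(\ge0)\subset\QQ(>-1)$ and $\PP(\le0)\subset\QQ(<1)$. Then $\PP(\le0)=\QQ(\le0)$ and $\PP(\ge0)=\QQ(\ge0)$.
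\end{lem}

\begin{proof}
Taking orthogonals shows that the hypothesis is symmetric in $\PP$ and $\QQ$. Let $F\in\QQ(\le0)\subset\PP(<1)$. There is a triangle $F_+\to F\to F_-$ with $F_+\in\PP((0,1))$ and $F_-\in\PP(\le0)$. Since $F_-[-1]\in\QQ(<0)$, we have $F_+\in\QQ((-1,0])$. Thus $\Im W(F_+)\le0$, which forces $F_+=0$. This proves the first equality, and the second one is dual.
\end{proof}

\begin{thm}\label{thm:main}
Every $Z\in\Omega_0$ has a neighborhood $U$ and a constant $C$ with the following property. For all $m\gg0$ and all $W\in U$, there is a stability condition on $X$ with central charge $W(\delta_m\ch(-))$ for which skyscraper sheaves are stable and all semistable objects satisfy
\[
\|\delta_m\ch(E)\|\le C\,|W(\delta_m\ch(E))|.
\]
\end{thm}

\begin{proof}
Let $U'\subset\Omega_0$ be a closed ball around $Z$. Choose paths $W_s\in\Omega_0$ for $s\in[0,1]$, depending continuously on $W\in U'$, from a fixed $W_0=Z_{z_0}$ to $W_1=W$. By Lemma \ref{lem:hyp}, the forms $\Im(\lambda W_s)$ involve only a compact set of ample classes $\omega$. Choose $N_1,\dots,N_k$ as in the last section such that this set lies in the interior of their cone. For $p=(W,s,t)\in U'\times[0,1]\times[-1,1]$ define
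\[
Z_p(v)=W_s(e^{tN}v).
\]
We have $Z_p\in\Omega_0$, because $Z_z(e^{tN}v)=Z_{z-tN}(v)$. By Lemma \ref{lem:hyp} there are unique continuous functions $\theta=\theta(p,\phi)$ and $z=z(p,\phi)$ with $\theta=\phi$ for $s=0$ and
\begin{equation}\label{eq:match}
\Im(e^{-i\pi\phi}Z_p)\in\R_{>0}\cdot\Im(e^{-i\pi\theta}Z_z).
\end{equation}
The functions $\theta-\phi$ and $z$ have period one in $\phi$. So they are uniformly continuous, and the factor in \eqref{eq:match} is bounded from above and below. Let $\KK$ be the convex hull of the image of $z$.

We call a stability condition $(Z_p,\PP)$ \textit{compatible} if for all $\phi$
\[
\PP(\le\phi)=\PP_{z(p,\phi)}(\le\theta(p,\phi)),\qquad\PP(\ge\phi)=\PP_{z(p,\phi)}(\ge\theta(p,\phi)).
\]
In that case $\PP(\phi)=\PP_z(\theta)$. By Proposition \ref{prop:standard} (1) there is $\eta\in(0,1)$, independent of $m$, such that
\begin{equation}\label{eq:close}
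|\theta(p,\phi)-\theta(p',\phi')|+d(\sigma_{z(p,\phi)},\sigma_{z(p',\phi')})<1
\end{equation}
whenever $\|p-p'\|\le\eta$ and $|\phi-\phi'|\le\eta$.

\medskip
\noindent\textit{Step 1. Compatibility is preserved along continuous paths.}
Let $(Z_p,\PP)$ be compatible, and assume that $(Z_{p'},\PP')$ satisfies $\|p-p'\|\le\eta$ and $d(\PP,\PP')\le\eta$. Write $\theta'=\theta(p',\phi)$ and $z'=z(p',\phi)$. By \eqref{eq:close},
\[
\PP'(\ge\phi)\subset\PP(\ge\phi-\eta)\subset\PP_{z'}(>\theta'-1),\qquad
\PP'(\le\phi)\subset\PP(\le\phi+\eta)\subset\PP_{z'}(<\theta'+1).
\]
After rotating both stability conditions, Lemma \ref{lem:compare} shows that $(Z_{p'},\PP')$ is compatible. So compatibility is both open and closed along a path.

\medskip
\noindent\textit{Step 2. Light objects move fast.}
Let $v$ be the class of a semistable object for a compatible stability condition, and let $w=Z_p(Nv)/Z_p(v)$. Lemma \ref{lem:speed} and \eqref{eq:match} give $\Im w\ge0$ and
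\[
\|(v_0,v_1,v_2)\|^2\le C\,\|v\|\,|Z_p(v)|\Im w.
\]
Since $Z_p$ does not vanish on $N^3$, we also have $\|v\|\le C(\|(v_0,v_1,v_2)\|+|Z_p(v)|)$. Together these imply
\begin{equation}\label{eq:light}
\|v\|\le C_1\,|Z_p(v)|\,(1+\Im w)
\end{equation}
with $C_1$ independent of $m$ and $p$.

\medskip
\noindent\textit{Step 3. No object moves fast.}
Fix $W$ and $s$, and assume we are given a continuous family of compatible stability conditions $(Z_t,\PP_t)$ over the points $(W,s,t)$ for $t\in[-1,1]$. We claim that they have a support constant $C_2$ independent of $m$, $W$, $s$ and $t$.

If $F$ is stable of class $v$ at some time, then it remains stable nearby, and $\psi_F(t)=\pi\phi_t(F)$ is a branch of $\arg Z_t(v)$. Therefore,
\[
\psi_F'=\Im w,\qquad\psi_F''=\Im\left(\frac{Z_t(N^2v)}{Z_t(v)}-w^2\right).
\]
By \eqref{eq:light} there is a uniform constant $K\ge1$ with
\begin{equation}\label{eq:riccati}
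|\psi_F''|\le K\big(1+(\psi_F')^2\big).
\end{equation}

Let $E$ be stable of phase $\phi$ at time $t_0\le0$. Consider the continuous function $\psi(t)=\pi(\phi_t^+(E)-\phi)$ on $[t_0,t_0+\eta]$. Compatibility and \eqref{eq:close} give $\PP_{t_0}(\le\phi)\subset\PP_t(\le\phi+1)$, so $\psi\le\pi$. We show that
\[
g(t)=e^{K\psi(t)}+K^2e^{K\pi}(t-t_0)^2
\]
is convex. At an interior point $t_1$, choose a stable object $F$ of phase $\phi_{t_1}^+(E)$ with a non zero map to $E$. Then $\psi\ge\psi_F-\pi\phi$ near $t_1$, with equality at $t_1$. By \eqref{eq:riccati}, the second derivative of $e^{K(\psi_F-\pi\phi)}$ at $t_1$ is at least $-K^2e^{K\pi}$. So $g$ is touched from below at $t_1$ by a smooth function with positive second derivative. Hence the difference of $g$ and an affine function never has an interior maximum, which means that $g$ is convex.

Near $t_0$ we have $\psi=\psi_E-\pi\phi$. Convexity shows that the number $w$ attached to $E$ at time $t_0$ satisfies
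\[
K\Im w=g'(t_0)\le\frac{g(t_0+\eta)}{\eta}\le\frac{(1+K^2)e^{K\pi}}{\eta}.
\]
If $t_0\ge0$, we get the same bound by running time backwards, using $\pi(\phi-\phi_t^-(E))$ and maps $E\to F$. The claim follows from \eqref{eq:light} for stable objects, and from Jordan-H\"older filtrations for semistable ones.

\medskip
\noindent\textit{Step 4. Conclusion.}
For $s=0$ the stability conditions $\sigma_{z_0-tN}$ are compatible. By Step 3 and Theorem \ref{thm:deform}, a compatible family over all $t\in[-1,1]$ can be continued in $s$ by a fixed amount. It stays compatible by Step 1, so Step 3 applies again. After finitely many steps we reach $s=1$.

For $t=0$ we obtain a compatible stability condition with central charge $W(v(-))$ and support constant $C_2$ for every $W\in U'$. The function $\theta(p,-)$ takes the value one, so skyscraper sheaves are stable by Proposition \ref{prop:standard} (2). Finally, $W(\delta_m\ch(E))=W(\delta_m(\tau)^{-1}v(E))$ and $\delta_m(\tau)\to1$. So we can take for $U$ any smaller ball around $Z$.
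\end{proof}

\section{The Inequality}

We compare $\sigma_z$ with tilt stability by restricting to surfaces, following the approach of \cite{CF26}.

\begin{lem}\label{lem:tilt}
Assume that $\Im Z_z(v(-))$ is a positive multiple of $q_{\alpha,B}(\ch(-))$. Then every $\nu_{\alpha,B}$-semistable object $F$ of slope zero lies in $\PP_z(0)$.
\end{lem}

\begin{proof}
Write $\PP=\PP_z$ and $q=q_{\alpha,B}\circ\ch$. Let $S\in|N_1|$ be smooth. By Proposition \ref{prop:standard} (3) and Theorem \ref{thm:induce} (1), we get a stability condition on $S$ for which skyscraper sheaves are stable of phase one. Its heart is the tilt of $\Coh(S)$ at a torsion pair $(\TT,\FF)$ in which $\FF$ consists of torsion free sheaves. This is \cite[Lemma 10.1]{Bri08}, whose proof works on any surface. The imaginary part of the central charge is a positive multiple of $H\ch_1^{B+S/2}$. It is non negative on $\TT$ and non positive on $\FF$.

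Let $E\in\PP(>0)$. Since $\Hom(E,\OO_x[j])=0$ for $j<0$, it has no cohomology in positive degrees. The cone of $E(-S)\to E$ lies in $\PP(>0)$, so $\HH^0(E)|_S\in\TT$. Taking $S$ general shows $H^2\ch_1^B>0$ for every non zero torsion free quotient of $\HH^0(E)$.

Let $E\in\PP(\le0)$. The cone of $E\to E(S)$ lies in $\PP(\le1)$. For general $S$ this gives $\HH^j(E)|_S=0$ for $j<-1$ and $\HH^{-1}(E)(S)|_S\in\FF$. Moreover, $\Hom(\OO_x[j],E)=0$ for $j\ge0$. It follows that $\HH^j(E)=0$ for $j<-1$, and that $\HH^{-1}(E)$ is torsion free with $H^2\ch_1^B\le0$ on all subsheaves.

In terms of the t-structure with heart $\Coh^B(X)$, we have shown $\PP(>0)\subset D^{\le0}$ and $\PP(\le0)\subset D^{\ge0}$. Hence there is an exact sequence $0\to F_+\to F\to F_-\to0$ in $\Coh^B(X)$ with $F_+\in\PP((0,1])$ and $F_-\in\PP((-1,0])$. Assume $F_+\ne0$. Semistability of $F$ gives $H^2\ch_1^B(F_+)>0$ and $q(F_+)\le0$, so $F_+\in\PP(1)$. Proposition \ref{prop:standard} (4) then says $\Im Z_z(N_1v(F_+))\le0$. But this number is a positive multiple of $H^2\ch_1^B(F_+)$, a contradiction. Thus $F\in\PP((-1,0])$, and $q(F)=0$ implies $F\in\PP(0)$.
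\end{proof}

\begin{defn}
Let $\ell:V\to\R$ be a linear form with value one on the class of a point. We call $\ell$ a \textit{strict bound} at $(\alpha,B)$ if there is $\varepsilon>0$ such that
\[
\ell(\delta_m\ch(F))\le-\varepsilon\,\|\delta_m\ch(F)\|
\]
for all $m\gg0$, all $(\alpha',B')$ within distance $\varepsilon$ of $(\alpha,B)$ and all $\nu_{m\alpha',mB'}$-semistable $F$ of slope zero.
\end{defn}

For example, if $v_3-Gv_2-\gamma v_1-ev_0$ is a strict bound, then all these objects satisfy
\[
\ch_3<mG\cdot\ch_2+m^2\gamma\cdot\ch_1+m^3e\ch_0.
\]

\begin{thm}\label{thm:ineq}
Let $\ell$ have value one on the class of a point. If $-\ell+iq_{\alpha,B}\in\Omega_0$, then $\ell$ is a strict bound at $(\alpha,B)$.
\end{thm}

\begin{proof}
Let $\PP$ be the compatible slicing constructed in Theorem \ref{thm:main} for $W=-\ell+iq_{\alpha',B'}$. Choose $\phi$ with $\theta(p,\phi)=0$, and let $z=z(p,\phi)$. Then $\OO_x[-1]\in\PP_z(0)=\PP(\phi)$, so $\phi$ is an even integer. By \eqref{eq:match}, the form $\Im Z_z(v(-))$ is a positive multiple of $q_{\alpha',B'}\circ\delta_m\circ\ch=m^{-2}q_{m\alpha',mB'}\circ\ch$. Lemma \ref{lem:tilt} gives $F\in\PP(\phi)$. Therefore,
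\[
-\ell(\delta_m\ch(F))=|W(\delta_m\ch(F))|\ge C^{-1}\|\delta_m\ch(F)\|.\qedhere
\]
\end{proof}

\section{Sharpness}

In order to prove the converse, we need a supply of tilt semistable objects.

\begin{lem}\label{lem:objects}
Let $L$ be a divisor.
\begin{enumerate}
\item Let $S$ be a prime divisor. If $\OO_S(L)$ has slope zero and $\alpha>H^2S/H^3$, then it is $\nu_{\alpha,B}$-semistable.
\item Let $B$ be rational and $D=\pm(L-B)$. Assume that $HD^2=\alpha^2H^3$ and that $HD$ is positive on all non zero pseudoeffective divisors. Then $\OO(L)$, respectively $\OO(L)[1]$, is $\nu_{\alpha,B}$-semistable of slope zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume there is a semistable subobject $F$ of positive slope. It is a sheaf. If it has rank zero, then it is a subsheaf whose quotient has dimension at most one, so its slope is not positive. If it has positive rank, Theorem \ref{thm:tilt} (1) gives $H^2S\ge H^2\ch_1^B(F)\ge\alpha H^3$. Both cases are impossible.

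(2) Let $F$ be $\nu_{a,B}$-semistable of finite slope $\nu$, and write $r=\ch_0(F)$, $x=\ch_1^B(F)$ and $y=H\ch_2^B(F)$. We claim that
\begin{equation}\label{eq:cone}
x-\nu rH=M+S,\quad\text{where $S$ is pseudoeffective, }H^2M\ge0\text{ and }HM^2\ge(a^2+\nu^2)r^2H^3.
\end{equation}
For objects of equal slope, this property is preserved under sums by the Hodge index theorem. For a fixed class and fixed $S$, it is also preserved when $a$ decreases. Indeed, with $\lambda=H^2S/H^2x\ge0$ we have
\[
HM^2-(a^2+\nu^2)r^2H^3=H(x-S)^2-2(1-\lambda)ry-\lambda a^2r^2H^3.
\]
Moreover, $M$ is constant if $r=0$, and otherwise $HM^2>0$ prevents $H^2M$ from changing sign. We now increase $a$ and use induction on $H^2x$, as in \cite[Section 7]{BMT14}. If we meet a wall, we apply the claim to the Jordan-H\"older factors. If not, we use Theorem \ref{thm:tilt} (2). For a torsion sheaf we take $S=x$. In the other two cases $S=0$ works for $a\gg0$, by the classical Bogomolov inequality $Hx^2\ge2ry$. This proves the claim.

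Assume that the object in the statement is not semistable. By Theorem \ref{thm:tilt} (3), it is strictly semistable for some $a>\alpha$, say of slope $\nu$. The class $D'=D\mp\nu H=D+|\nu|H$ satisfies $HD'^2=(a^2+\nu^2)H^3$, and $HD'$ is again positive on non zero pseudoeffective divisors. Apply \eqref{eq:cone} to the Jordan-H\"older factors. The Hodge index theorem gives $HD'M_j\ge|r_j|HD'^2$, while $\sum(M_j+S_j)=D'$. Hence only one factor has non zero rank, and all others have $M_j=S_j=0$. This contradicts the finiteness of their slopes.
\end{proof}

Let $\ell_0(v)=v_3^B-\frac32\alpha^2H^2v_1^B$. For $z=B+i\sqrt3\alpha H$ we have $Z_z=-\ell_0+i\sqrt3\alpha\,q_{\alpha,B}$. Thus $-\ell_0+iq_{\alpha,B}\in\Omega_0$.

\begin{thm}\label{thm:sharp}
Assume that every movable divisor on $X$ is nef. For a linear form $\ell$ with value one on the class of a point, the following are equivalent.
\begin{enumerate}
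\item The form $\ell$ is a strict bound at $(\alpha,B)$.
\item The form $s\ell+(1-s)\ell_0+tq_{\alpha,B}$ is hyperbolic for all $s\in[0,1]$ and $t\in\R$.
\item The central charge $-\ell+iq_{\alpha,B}$ lies in $\Omega_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $q=q_{\alpha,B}$. By definition (2) implies (3), and (3) implies (1) by Theorem \ref{thm:ineq}. Assume that (1) holds and (2) fails. Strict bounds form a convex set containing $\ell_0$, and $\Omega$ is open. So we may replace $\ell$ by the first point of the segment from $\ell_0$ to $\ell$ with $-\ell+iq\notin\Omega$. We can write uniquely
\[
(\ell+tq)(v)=v_3^{G_t}-\gamma_tv_1^{G_t}+e_tv_0,\qquad G_t=G_0-tH.
\]

Let $S$ be a prime divisor. Define $t_S$ by $HS(G_{t_S}-B)=0$ and put $L=G_{t_S}$, so that $q(e^LS)=0$. Choose divisors $L_m$ with $L_m/m\to L$. The sheaf $\OO_S(L_m)$ has slope zero at $(m\alpha,mB_m)$ for suitable $B_m\to B$. It is semistable for $m\gg0$ by Lemma \ref{lem:objects} (1), and $m\delta_m\ch(\OO_S(L_m))\to e^LS$. Therefore, $(\ell+tq)(e^LS)\le-\varepsilon\|S\|$ for all $t$. This says
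\begin{equation}\label{eq:surface}
2\gamma_tS\ge(t-t_S)^2H^2S+2\varepsilon\|S\|.
\end{equation}
In particular, $\gamma_t$ lies in the interior of the cone of movable curves. By \cite{LX19}, the class $2\gamma_t$ is the positive self intersection of a big movable class $A_t$. By assumption $A_t$ is nef, so $2\gamma_t=A_t^2$. Since $A_t^2S>0$ for all $S$, the augmented base locus of $A_t$ contains no divisor by \cite{ELMNP09}. Thus $A_t$ lies in the interior of the movable cone, and it is ample. It depends smoothly on $\gamma_t$, because squaring is an injective local diffeomorphism on the ample cone.

By the choice of $\ell$ we get $3|e_t|\le A_t^3$ for all $t$, with equality at some $t_0$. Let $\pm$ be the sign of $e_{t_0}$, and put $L(t)=G_t\pm A_t$. This is a critical point of the cubic $L\mapsto(\ell+tq)(e^L)$, with critical value $e_t\mp A_t^3/3$. So the derivative of the critical value with respect to $t$ is $q(e^{L(t)})$. At $t_0$ the critical value vanishes and has an extremum. Hence $L=L(t_0)$ satisfies
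\[
q(e^L)=\ell(e^L)=0.
\]

For every prime divisor $S$, the Hodge index theorem on $S$ and \eqref{eq:surface} give
\[
(HA_tS)^2\ge(A_t^2S)(H^2S)\ge\big(HS(G_t-B)\big)^2+2\varepsilon\|S\|H^2S.
\]
It follows that $D=\pm(L-B)$ satisfies $HDS\ge\varepsilon'\|S\|$ with $\varepsilon'>0$ independent of $S$. Also $HD^2=\alpha^2H^3$. Choose divisors $L_m$ with $L_m/m\to L$, rational classes $B_m\to B$, and $\alpha_m\to\alpha$ with $q_{\alpha_m,B_m}(e^{L_m/m})=0$. For $m\gg0$, Lemma \ref{lem:objects} (2) shows that $\OO(L_m)$, respectively $\OO(L_m)[1]$, is $\nu_{m\alpha_m,mB_m}$-semistable of slope zero. In the limit we get $\pm\ell(e^L)\le-\varepsilon\|e^L\|<0$, a contradiction.
\end{proof}

\section{Examples}

Take $(\alpha,B)=(1,0)$ and $\ell=v_3-\gamma v_1$ for a curve class $\gamma$. The corresponding inequality is $\ch_3\le m^2\gamma\cdot\ch_1$ for $\nu_{m,0}$-semistable objects of slope zero. A direct computation shows that $\ell+tq_{1,0}$ is hyperbolic if and only if $2\gamma+t^2H^2=A_t^2$ for an ample class $A_t$ and
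\begin{equation}\label{eq:symmetric}
\left|t^3H^3+3t\left(\gamma H-\frac{H^3}{2}\right)\right|<A_t^3.
\end{equation}
Let $\gamma=sH^2$ with $s\ge1/6$. The identity $(t^2+\frac13)^3-(t^3-t)^2=3(t^2-\frac19)^2$ shows that \eqref{eq:symmetric} holds unless $(s,t)=(\frac16,\pm\frac13)$. This recovers the constant $1/6$ of \cite{BMT14,LLPZ26}. In the other directions, only the degree of a perturbation matters to first order.

\begin{cor}
For every polarized threefold $(X,H)$ there is $C>0$ such that $v_3-(H^2/6+\Gamma)v_1$ is a strict bound at $(1,0)$ for all sufficiently small $\Gamma\in N^2$ with $\Gamma H>C\|\Gamma\|^2$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:ineq} it suffices to check hyperbolicity for $\gamma=sH^2+\Gamma$ with $s\in[\frac16,\frac32]$. By openness and compactness of the pencil, only $(s,t)$ near $(\frac16,\pm\frac13)$ matter. By symmetry we may assume that $t$ is near $\frac13$. We have to show that $\Phi=A_t^3+t^3H^3+3t(\gamma H-H^3/2)$ is positive. Its derivative with respect to $\gamma$ is the ample class $3(A_t+tH)$, which equals $3H$ at $\gamma=H^2/6$ and $t=\frac13$. So $\Phi$ increases with $s$, and for $s=\frac16$ we have
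\[
\Phi\ge c\left(t-\tfrac13\right)^2+3\Gamma H-C'\|\Gamma\|\left(|t-\tfrac13|+\|\Gamma\|\right)
\]
for some $c,C'>0$. The right hand side is positive if $C$ is large enough.
\end{proof}

Finally, let $X$ be the blow up of $\P^3$ in a point, with hyperplane class $L$, exceptional divisor $E$ and $H=2L-E$ as in \cite{Sch17}. Theorem \ref{thm:sharp} applies. The class $aL-bE$ is ample if and only if $a>b>0$. Its square is $a^2L^2+b^2E^2$ and its cube is $a^3-b^3$. Hence the classes $\gamma=xL^2+yE^2$ that give a strict bound at $(1,0)$ are exactly the points in the connected component of $(x,y)=(6,\frac32)$ in the region defined by $x>y>0$ and
\[
\left|7t^3+3t\left(2x-y-\frac72\right)\right|<(2x+4t^2)^{3/2}-(2y+t^2)^{3/2}\quad\text{for all }t\in\R.
\]
The class $H^2/6$ from the original conjecture is the boundary point $(\frac23,\frac16)$ of this convex set.

\end{document}
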